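\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\fa}{\mathbf{A}}
\newcommand{\fj}{\mathbf{J}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Semi-classical solitary waves of the Maxwell-Dirac system without self-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Maxwell-Dirac system in an external electrostatic potential $V$,
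\[
\left\{
\begin{aligned}
&\al\cdot(i\hbar\nabla+q\fa)w-a\bt w-\om w-qA_0w+V(x)w=0,\\
&-\Delta A_k=4\pi q(\al_kw)\bar w,\qquad k=0,1,2,3,
\end{aligned}\right.
\]
on $\R^3$, with no added nonlinearity. Assume that $\om-V$ stays in the spectral gap. We prove that, as $\hbar\to0$, solutions concentrate at each isolated critical point of $V$ with nontrivial critical groups. This includes all nondegenerate minima, saddles and maxima. The self-generated field survives in the limit, and the limit profile is a Maxwell-Dirac solitary wave. No symmetry or weak coupling is assumed. We also prove that solitary waves of bounded energy are compact modulo translations, and that least energy solitary waves exist at every frequency in the gap.
\end{abstract}

\section{Introduction and main result}

A spin $1/2$ particle of mass $a>0$ and charge $q\neq0$, moving in its own electromagnetic field and in a static external one, is described by
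\begin{equation}\label{MD}
\left\{
\begin{aligned}
&i\hbar\pa_t\psi+\al\cdot(i\hbar\nabla+q\fa)\psi-qA_0\psi-a\bt\psi+V(x)\psi=0,\\
&(\pa_t^2-\Delta)A_k=4\pi q(\al_k\psi)\bar\psi\quad(k=0,1,2,3),\qquad \pa_tA_0+\operatorname{div}\fa=0 .
\end{aligned}\right.
\end{equation}
The speed of light is $1$, the spinor $\psi$ takes values in $\C^4$, and $\fa=(A_1,A_2,A_3)$. We write $u\bar v$ for the Hermitian product. The Dirac matrices $\al_1,\al_2,\al_3,\bt$ are Hermitian, anticommute and have square $\al_0:=I$. The external electrostatic potential is $-V/q$.

We look for solutions $\psi=w(x)e^{i\om t/\hbar}$ with static potentials. With $\vr=\hbar$, this means
\begin{equation}\label{S}
\left\{
\begin{aligned}
&\al\cdot(i\vr\nabla+q\fa)w-a\bt w-\om w-qA_0w+V(x)w=0,\\
&A_k=q\,|x|^{-1}*\big((\al_kw)\bar w\big),\qquad k=0,1,2,3 .
\end{aligned}\right.
\end{equation}
The gauge condition $\operatorname{div}\fa=0$ then holds automatically. If $V$ is constant, a rescaling turns \eqref{S} into
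\begin{equation}\label{limit}
\al\cdot(i\nabla+\fa_u)u-a\bt u-\mu u-A^0_uu=0,\qquad A^k_u=|x|^{-1}*\big((\al_ku)\bar u\big),
\end{equation}
with $\mu=\om-V$. Put $\rho=|u|^2$, $J_k=(\al_ku)\bar u$ and $\fj=(J_1,J_2,J_3)$. The energy of a solution $u\in H^{1/2}$ of \eqref{limit}, that is, the value of the action functional at $u$, equals $\Ga(u)/4$, where
\[
\Ga(u)=\iint\frac{\rho(x)\rho(y)-\fj(x)\cdot\fj(y)}{|x-y|}\,dx\,dy\ \geq0 .
\]

Solutions of \eqref{limit} were first obtained by Esteban, Georgiev and S\'er\'e \cite{EGS}, for $\mu\in(0,a)$. Abenda \cite{Abenda} reached all $\mu\in(-a,a)$ within an axially symmetric class. Comech and Stuart \cite{CS} constructed small solutions from the nonrelativistic limit, and Nolasco \cite{Nolasco} found a normalized solution at small coupling. Uniqueness and nondegeneracy of ground states have recently been proved for the model without magnetic field, in the nonrelativistic regime \cite{CGZ}. We know of no such information for \eqref{limit} at a general frequency.

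Semi-classical solitary waves of Maxwell-Dirac systems were studied by Ding and Xu \cite{DX}; see also \cite{DWX,DR}. In these works a self-coupling term such as $P(x)g(|w|)w$ is added to the Dirac equation, and this term creates the solution. The self-generated field is of order $\vr^2$ and is absent from the limit equation. For nonlinear Dirac equations without a Maxwell field, concentration is known at local minima of the potential \cite{DX2} and at certain saddle points \cite{BX}. As far as we know, there is no concentration result for the Maxwell-Dirac system \eqref{S} itself, where the field alone has to bind the particle. This paper gives one.

Our hypotheses are the following.
\begin{itemize}
\item[$(V_0)$] {\it $V\in C^2(\R^3,\R)$ has bounded first and second derivatives, and $\sup|V-\om|<a$.}
\item[$(V_1)$] {\it $x_0$ is an isolated critical point of $V$, and $C_k(V,x_0)\neq0$ for some $k$ and some coefficient field.}
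\end{itemize}
Here $C_k(V,x_0)=H_k(X,X\setminus\{x_0\})$ is the usual critical group, $X$ being the intersection of $\{V\leq V(x_0)\}$ with a small ball around $x_0$. Condition $(V_1)$ holds at every nondegenerate critical point. It also holds at every isolated critical point that is a local minimum, a local maximum, or a zero of $\nabla V$ with nonzero Brouwer index; see \cite{Chang}.

\begin{Thm}\label{main}
Assume $(V_0)$ and $(V_1)$. For all small $\vr>0$, the system \eqref{S} has a nontrivial solution $w_\vr\in\bigcap_{2\leq s<\infty}W^{2,s}$, and $|w_\vr|$ has a maximum point $y_\vr$, with the following properties. The constants $C,c>0$ do not depend on $\vr$.
\begin{itemize}
\item[$(i)$] $y_\vr\to x_0$ as $\vr\to0$, and $|\nabla V(y_\vr)|\leq C\vr$.
\item[$(ii)$] Every sequence $\vr\to0$ has a subsequence along which
\[
v_\vr(x):=q\vr\,w_\vr(y_\vr+\vr x)
\]
converges in $W^{1,s}$, $2\leq s<\infty$, to a nontrivial solution $v$ of \eqref{limit} with $\mu=\om-V(x_0)$. The potentials $qA_k(y_\vr+\vr x)$ converge uniformly to $A_v^k$.
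\item[$(iii)$] $|w_\vr(y)|\leq C\vr^{-1}\exp\big(-\frac c\vr|y-y_\vr|\big)$.
\end{itemize}
\end{Thm}

The topological condition in $(V_1)$ cannot be omitted. Take
\[
V=\om+\tfrac a2\,x_1|x|^2(1+|x|^2)^{-3/2}.
\]
The origin is an isolated critical point, and $\pa_1V>0$ elsewhere. By Lemma \ref{force}(a), the system \eqref{S} then has no nontrivial solution in $H^{1/2}$ for any $\vr$.

The estimates behind Theorem \ref{main} also describe the solution set of the limit system.

\begin{Thm}\label{compact}
\begin{itemize}
\item[$(i)$] Let $0<\ga<a/2$ and $b>0$. Consider the pairs $(\mu,u)$ such that $|\mu|\leq a-2\ga$ and $u\in H^{1/2}\setminus\{0\}$ solves \eqref{limit}, with energy at most $b$ and $|u(0)|=|u|_\infty$. They form a compact subset of $\R\times W^{1,s}$ for $2\leq s<\infty$, and they satisfy $|u(x)|\leq Ce^{-c|x|}$ uniformly.
\item[$(ii)$] For every $\mu\in(-a,a)$, the infimum of the energy over all nontrivial $H^{1/2}$ solutions of \eqref{limit} is positive and attained.
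\end{itemize}
\end{Thm}

We do not claim that the solutions in Theorem \ref{main} have least energy, nor that the limit profile is unique. External magnetic fields are not treated.

There are two main obstacles. The first is that $\Ga$ is not coercive. It vanishes whenever $\fj=\rho\zeta$ for a constant unit vector $\zeta$, so an energy bound gives no evident bound on a solution. We show that current conservation implies
\begin{equation}\label{key}
\frac1\ell\iint_{|x-y|<\ell}\rho(x)\rho(y)\,dx\,dy\leq\Ga(u)\qquad\text{for all }\ell>0 .
\end{equation}
This controls the Coulomb energy up to a logarithm, which is enough. The proof of \eqref{key} uses a weight of the kind familiar from interaction Morawetz estimates \cite{CKSTT}.

The second obstacle is that $\Ga$ is not convex. The reduction to the positive spectral subspace used in \cite{DX} is therefore unavailable, and a linking level need not be the least energy. So we cannot locate solutions by comparing energies. We locate them by balancing forces instead. The position of the wave becomes an extra variable, and a penalization of degree two holds the wave near that position. The penalization is then shown to be inactive at critical points.

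Localization by penalization goes back to del Pino and Felmer \cite{dPF}, and nonlocal penalizations to Byeon and Wang \cite{BW}. Byeon and Tanaka \cite{BT} used a flow of the centre to reach general critical points for scalar equations without nondegeneracy. The linking geometry is that of Benci and Rabinowitz \cite{BR}.

\section{The variational framework}

\subsection{The functional setting and notations}

We write $|\cdot|_s$ for the $L^s$-norm, $(\cdot,\cdot)_2$ for the $L^2$-product, and $\jb x=(1+|x|^2)^{1/2}$. The operator $H_0=i\al\cdot\nabla-a\bt$ has spectrum $\R\setminus(-a,a)$, and $H_0^{-1}:L^s\to W^{1,s}$ is bounded for $1<s<\infty$. Let $E=H^{1/2}(\R^3,\C^4)$ with norm $\|u\|=\big||H_0|^{1/2}u\big|_2$. Let $E=E^+\oplus E^-$ be the splitting into the positive and negative spectral subspaces, which is orthogonal in $E$ and in $L^2$. Then
\[
(H_0u,u)_2=\|u^+\|^2-\|u^-\|^2,\qquad a|u|_2^2\leq\|u\|^2 .
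\]
The space $E$ embeds into $L^s$ for $2\leq s\leq3$, and compactly into $L^s_{loc}$ for $s<3$. If $U$ is real and $|U|\leq a-2\ga$, then
\begin{equation}\label{gap}
\Re\big((H_0+U)u,\,u^+-u^-\big)_2\geq\frac{2\ga}a\|u\|^2 .
\end{equation}
We shall often use that $|\fj|\leq\rho=J_0$.

Under the substitution $w(y)=(q\vr)^{-1}u((y-\xi)/\vr)$, with any $\xi\in\R^3$, the system \eqref{S} becomes
\begin{equation}\label{scaled}
H_0u+\big(V(\xi+\vr x)-\om\big)u=(A_u^0-\al\cdot\fa_u)u .
\end{equation}

We approximate the interaction as follows. Fix a radial nonincreasing $K\in C_c^\infty(B_2)$ with $K=1$ on $B_1$. For $R\in[4,\infty]$ put $K_R(x)=K(x/R)$ and $\de=R^{-1/2}$. Thus $K_\infty=1$, and $\de=0$ when $R=\infty$. Define
\begin{gather*}
j_R(x,y)=K_R(x)K_R(y)\big(\rho(x)\rho(y)-(1-\de)\fj(x)\cdot\fj(y)\big)\geq0,\\
\Ga_R(u)=\iint\frac{j_R(x,y)}{|x-y|},\qquad
D_R(u)=\iint\frac{(K_R\rho)(x)(K_R\rho)(y)}{|x-y|},
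\end{gather*}
and $A^k=|x|^{-1}*(K_RJ_k)$, $\fa=(A^1,A^2,A^3)$. Then $|\fa|\leq A^0$, and
\begin{equation}\label{basic}
\Ga_R=\de D_R+(1-\de)\Ga(K_R^{1/2}u),\qquad |A^0|_6\leq CD_R^{1/2},\qquad D_R\leq C\|u\|^4,
\end{equation}
by the Sobolev and Hardy--Littlewood--Sobolev inequalities. All the equations we meet have the form
\begin{equation}\label{gen}
H_0u+U(x)u=K_R\big(A^0-(1-\de)\al\cdot\fa\big)u
\end{equation}
with a real function $U$.

\subsection{Technical results}

\begin{Lem}\label{identities}
Let $u\in E$ solve $H_0u+Uu=(B_0-\al\cdot\mathbf B)u$, where $U\in L^\infty$ and $B_0,B_1,B_2,B_3\in L^6+L^\infty$ are real. For every bounded Lipschitz function $h$,
\begin{gather}
\int\fj\cdot\nabla h=0,\label{cons}\\
\int e^{2h}\big(a-|U|-|B_0|-|\nabla h|\big)\rho\leq0 .\label{agmon}
\end{gather}
\end{Lem}

\begin{proof}
Test the equation with $ihu$ and take the real part. The terms without derivatives are Hermitian and drop out, which leaves \eqref{cons}.

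Next test with $e^{2h}\bt u$. The magnetic term drops out because $\bt\al_k$ is anti-Hermitian. The mass term gives $-a\int e^{2h}\rho$. The matrices $i\bt\al_k$ are Hermitian, so the derivative term equals
\[
-\int e^{2h}\sum_k\pa_kh\,(i\bt\al_ku)\bar u,
\]
which is at most $\int e^{2h}|\nabla h|\rho$ in modulus. Since $|(\bt u)\bar u|\leq\rho$, we obtain \eqref{agmon}.
\end{proof}

The next lemma contains \eqref{key} as the case $R=\infty$.

\begin{Lem}\label{morawetz}
Let $u\in E$ satisfy \eqref{cons} for all bounded Lipschitz $h$, and set
\[
N(\ell)=\iint_{|x-y|<\ell}(K_R\rho)(x)(K_R\rho)(y)\,dx\,dy .
\]
Then $N(\ell)/\ell\leq\Ga(K_R^{1/2}u)+|\nabla K_R|_\infty|u|_2^4$ for all $\ell>0$.
\end{Lem}

\begin{proof}
Write $\varrho=K_R\rho$, $\mathbf j=K_R\fj$, $z=x-y$ and $\hat z=z/|z|$. Let $g(z)=1/\max\{|z|,\ell\}$ and $Y(z)=g(z)z$. Then $|Y|\leq1$ and
\[
DY(z)=g(z)I-1_{\{|z|>\ell\}}\frac{\hat z\otimes\hat z}{|z|}.
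\]
The function $h(x)=\int Y(x-y)\cdot\mathbf j(y)\,dy$ is Lipschitz, with $|h|\leq|u|_2^2$. Applying \eqref{cons} to $K_Rh$ gives
\[
\iint\mathbf j(x)\cdot DY(z)\,\mathbf j(y)=-\int h\,\fj\cdot\nabla K_R\leq|\nabla K_R|_\infty|u|_2^4 .
\]
Since $|\mathbf j\cdot\hat z|\leq\varrho$, it follows that
\[
\iint g(z)\,\mathbf j(x)\cdot\mathbf j(y)\leq\iint_{|z|>\ell}\frac{\varrho(x)\varrho(y)}{|z|}+|\nabla K_R|_\infty|u|_2^4 .
\]
The first term on the right equals $\iint g(z)\varrho(x)\varrho(y)-N(\ell)/\ell$. Therefore
\[
\frac{N(\ell)}\ell\leq\iint g(z)\big(\varrho(x)\varrho(y)-\mathbf j(x)\cdot\mathbf j(y)\big)+|\nabla K_R|_\infty|u|_2^4 .
\]
The bracket is nonnegative and $g(z)\leq1/|z|$, so the lemma follows.
\end{proof}

For the rest of this subsection we fix $\ga\in(0,a/2)$ and $b>0$, and assume that
\begin{equation}\label{H}
u\in E\setminus\{0\}\text{ solves \eqref{gen}},\qquad|U|\leq a-2\ga,\qquad\Ga_R(u)\leq4b .
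\end{equation}
Constants depend only on $a,\ga,b$ (and on $s$ in $W^{1,s}$-bounds). They do not depend on $u$, $U$ or $R\in[4,\infty]$.

\begin{Lem}\label{apriori}
Under \eqref{H}, $u$ is bounded in $W^{1,s}$ for each $s\in[2,\infty)$, and $|u|_\infty+|A^0|_\infty\leq C$.
\end{Lem}

\begin{proof}
Inequality \eqref{agmon} with $h=0$ gives
\begin{equation}\label{charge}
2\ga|u|_2^2\leq\int K_RA^0\rho=D_R .
\end{equation}
If $R<\infty$, then $D_R\leq4b/\de=4bR^{1/2}$ by \eqref{basic}, so $|\nabla K_R|_\infty|u|_2^4\leq C$. Also $\Ga(K_R^{1/2}u)\leq8b$. Lemma \ref{morawetz} thus gives $N(\ell)\leq C\ell$ in all cases.

Put $T=2+\|u\|^4$. We have two more bounds: $N(\ell)\leq|u|_2^4\leq CT$ and, by Young's inequality, $N(\ell)\leq C\ell^2|\rho|_{3/2}^2\leq C\ell^2T$. Splitting the integral at $\ell=1/T$ and $\ell=T$, we find
\begin{equation}\label{log}
D_R=\int_0^\infty\frac{N(\ell)}{\ell^2}\,d\ell\leq C\log T .
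\end{equation}

Now test \eqref{gen} with $u^+-u^-$. By \eqref{gap}, \eqref{basic} and \eqref{charge},
\[
\|u\|^2\leq C|A^0|_6\,|u|_{12/5}\,\|u\|\leq CD_R^{1/2}\,|u|_2^{1/2}|u|_3^{1/2}\,\|u\|\leq CD_R^{3/4}\|u\|^{3/2}.
\]
Together with \eqref{log} this gives $\|u\|\leq C\big(\log(2+\|u\|^4)\big)^{3/2}$. Hence $\|u\|\leq C$.

As $A^0$ is bounded in $L^6$ and $u$ in $L^3$, the equation bounds $u$ in $H^1$. Then $\rho$ is bounded in $L^1\cap L^3$, so $|A^0|_\infty\leq C$ and $|H_0u|\leq C|u|$ pointwise. This bounds $u$ in $W^{1,6}$, hence in $L^\infty$, and then in every $W^{1,s}$.
\end{proof}

\begin{Lem}\label{centres}
There are constants $m_0,m_1,r_0,k_0>0$ with the following property. Under \eqref{H} we have $|u|_2^2\leq m_1$, and there are points $x_1,\dots,x_k$, $1\leq k\leq k_0$, such that
\[
\int_{B_{r_0}(x_i)}\rho\geq m_0\quad\text{for each }i,\qquad|u(x)|\leq C\exp\big(-c\min_i|x-x_i|\big).
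\]
\end{Lem}

We call $x_1,\dots,x_k$ the \emph{centres} of $u$.

\begin{proof}
The bound $m_1$ comes from Lemma \ref{apriori}. The set $Z=\{K_RA^0\geq\ga\}$ is nonempty by \eqref{agmon} with $h=0$. For $x\in Z$ and $0<t<r_0$,
\[
\ga\leq A^0(x)\leq2\pi t^2|u|_\infty^2+\frac1t\int_{B_{r_0}(x)}\rho+\frac{m_1}{r_0}.
\]
Fix $t$ small and $r_0$ large so that the first and last terms are at most $\ga/3$. Then $\int_{B_{r_0}(x)}\rho\geq m_0:=\ga t/3$. A maximal $2r_0$-separated subset $\{x_i\}$ of $Z$ has at most $k_0:=m_1/m_0$ elements, and $Z\subset\bigcup B_{2r_0}(x_i)$.

Apply \eqref{agmon} with $h=\min\{\frac\ga2\operatorname{dist}(\cdot,Z),T\}$. The bracket in \eqref{agmon} is at least $\ga/2$ off $Z$, and at least $-C$ on $Z$. Letting $T\to\infty$ gives
\[
\int e^{\ga\operatorname{dist}(x,Z)}\rho\leq C .
\]
Since $u$ is bounded in $C^{0,1/2}$, we have $|u(x)|^8\leq C\int_{B_1(x)}\rho$. The pointwise bound follows.
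\end{proof}

We turn to the balance of forces. Fix a smooth nondecreasing function $\va_0$ with $\va_0=0$ on $(-\infty,0]$ and $\va_0=1$ on $[1,\infty)$.

\begin{Lem}\label{force}
Assume \eqref{H}, and let $U$ be Lipschitz.
\begin{itemize}
\item[(a)] If $R=\infty$, then $\int\rho\,\nabla U=0$.
\item[(b)] Let $e$ be a unit vector, $t\geq0$ and $\va(x)=\va_0(x\cdot e-t)$. Then
\[
\int\va\rho\,\pa_eU+\frac12\iint\big(\va(x)-\va(y)\big)\frac{e\cdot(x-y)}{|x-y|^3}\,j_R(x,y)\leq C\exp\big(-c\min_i|x_i\cdot e-t|\big).
\]
The integrand of the double integral is nonnegative.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\va$ be as in (b), or $\va\equiv1$. Take the real $L^2$-product of \eqref{gen} with $2\va\,\pa_eu+(\pa_e\va)u$. For a constant Hermitian matrix $M$,
\[
\Re\big[(Mu)\,\overline{\big(2\va\,\pa_eu+(\pa_e\va)u\big)}\big]=\pa_e\big(\va\,(Mu)\bar u\big).
\]
The operator $\va\pa_e+\frac12\pa_e\va$ is antisymmetric. So the term $i\al\cdot\nabla u$ contributes only a commutator, namely $\Re\big(i(\al\cdot\nabla\va)\pa_eu,u\big)_2$. This is clear for smooth $u$ and extends to $H^1$ by density. Integrating the other terms by parts, we obtain
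\[
\int\va\rho\,\pa_eU-\int\va\Big(\rho\,\pa_e(K_RA^0)-(1-\de)\fj\cdot\pa_e(K_R\fa)\Big)=\Re\big(i(\al\cdot\nabla\va)\pa_eu,u\big)_2 .
\]

Consider the second term on the left, including its minus sign. The part where $\pa_e$ falls on the potentials is
\[
\iint\va(x)\,\frac{e\cdot(x-y)}{|x-y|^3}\,j_R(x,y).
\]
It converges absolutely because $\rho\in L^1\cap L^\infty$. By the symmetry of $j_R$ it equals the double integral term in (b), and it vanishes if $\va\equiv1$. This proves (a).

The remaining part is $-\int\va\,\pa_eK_R\,\big(\rho A^0-(1-\de)\fj\cdot\fa\big)$. In case (b) it is nonnegative, since $\pa_eK_R\leq0$ where $x\cdot e\geq0$. Finally, the right-hand side is at most
\[
C|\nabla u|_2\Big(\int_{t\leq x\cdot e\leq t+1}\rho\Big)^{1/2},
\]
and Lemmas \ref{apriori} and \ref{centres} give (b).
\end{proof}

Distant parts of a solution attract each other. Only an external force can keep them apart, as the next lemma shows.

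\begin{Lem}\label{cluster}
Assume \eqref{H} with $R=\infty$. Let $U=U_0+U_1$, where $|\nabla U_0|\leq\eta$ and $U_1$ is Lipschitz, radial and nondecreasing in $|x|$. Then $\Delta:=\max_{i,j}|x_i-x_j|$ satisfies either $\Delta\leq C$ or $\eta\Delta^2\geq c$.
\end{Lem}

\begin{proof}
We first show that there are constants $r_1\geq r_0$ and $c_1>0$ such that, for every centre $x_i$,
\begin{equation}\label{timelike}
\int_{B_{r_1}(x_i)}(\rho-\zeta\cdot\fj)\geq c_1\qquad\text{for all }|\zeta|\leq1 .
\end{equation}
It is enough to treat $|\zeta|=1$. Let $\mathcal H(x)$ be the Hessian of $\jb{x-x_i}$, so that
\[
\jb{x-x_i}^{-3}\leq\mathcal H(x)\leq\jb{x-x_i}^{-1}.
\]
By \eqref{cons}, $\int\zeta\cdot\mathcal H\fj=0$. Moreover $|\rho\zeta-\fj|^2\leq2\rho(\rho-\zeta\cdot\fj)$. Hence
\[
\frac{m_0}{\jb{r_0}^3}\leq\int\zeta\cdot\mathcal H(\rho\zeta-\fj)\leq\Big(2m_1\int_{B_{r_1}(x_i)}(\rho-\zeta\cdot\fj)\Big)^{1/2}+\frac{2m_1}{r_1}.
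\]
Taking $r_1$ large proves \eqref{timelike}.

Now let $|x_1-x_2|=\Delta$ be large and put $e=(x_1-x_2)/\Delta$. The numbers $x_i\cdot e$ and $0$ cut $[x_2\cdot e,x_1\cdot e]$ into at most $k_0$ intervals. Choose a longest one. After exchanging $x_1$ and $x_2$ if necessary, it lies in $[0,\infty)$. Apply Lemma \ref{force}(b) with $t$ its midpoint, so that $\min_i|x_i\cdot e-t|\geq\Delta/(2k_0)$. Since $\va\,\pa_eU_1\geq0$, the first term is at least $-m_1\eta$.

For $x\in B_{r_1}(x_1)$ and $y\in B_{r_0}(x_2)$ we have $\va(x)-\va(y)=1$ and $e\cdot(x-y)|x-y|^{-3}\geq(16\Delta^2)^{-1}$. By \eqref{timelike} with $\zeta=\fj(y)/\rho(y)$,
\[
\int_{B_{r_1}(x_1)}j_\infty(x,y)\,dx\geq c_1\rho(y).
\]
Thus $c\Delta^{-2}\leq Ce^{-c\Delta}+m_1\eta$, which proves the lemma.
\end{proof}

\section{Preliminary results}

\subsection{The limit equation}

\begin{proof}[Proof of Theorem \ref{compact}$(i)$]
The solutions in question satisfy \eqref{H} with $R=\infty$ and $U=-\mu$. By Lemma \ref{cluster} with $\eta=0$, their centres lie within a bounded distance of each other. Lemma \ref{centres} gives $|u|_\infty\geq c$, so every maximum point of $|u|$ is within a bounded distance of the centres. Hence $|u(x)|\leq Ce^{-c|x|}$.

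By this and Lemma \ref{apriori}, any sequence of such pairs has a subsequence along which $\mu$ converges and $u$ converges in $L^s$, $2\leq s\leq\infty$, to a nonzero limit. The densities $J_k$ then converge in $L^1\cap L^\infty$, and the potentials converge uniformly. By the equation, $H_0u$ converges in $L^s$, so $u$ converges in $W^{1,s}$ for $2\leq s<\infty$. The limit belongs to the same set.
\end{proof}

\subsection{Auxiliary functionals}

From now on $(V_0)$ and $(V_1)$ hold, and $\ga$ is defined by
\[
5\ga=a-\sup|V-\om| .
\]

Since $\Ga$ vanishes on many nonzero spinors, we add a term that restores the linking geometry and vanishes at solutions. Put
\[
p(u)=\int\nabla^2\jb x\;\fj\,dx\in\R^3,\qquad\cN_R(u)=\Ga_R(u)+|p(u)|^2,
\]
where $\nabla^2\jb x$ is the Hessian matrix. The components of $p$ are $\int\fj\cdot\nabla\theta_k$, with $\theta_k=x_k/\jb x$ bounded and Lipschitz. The map $p$ is weakly sequentially continuous on $E$, because $\nabla^2\jb x\to0$ at infinity. The functional $\cN_R$ is homogeneous of degree $4$, and $\cN_R(u)\leq C\|u\|^4$ uniformly in $R$. Fix $e_0\in E^+$ with $\|e_0\|=1$.

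\begin{Lem}\label{positive}
There are $c_0>0$ and $R_0\geq4$ such that $\cN_R(e_0+v)\geq c_0$ whenever $R\geq R_0$, $v\in E^-$ and $\|v\|^2\leq a/\ga$.
\end{Lem}

\begin{proof}
Otherwise there are $R_n\to\infty$ and $u_n=e_0+v_n\rightharpoonup u$ with $\cN_{R_n}(u_n)\to0$. We may assume $u_n\to u$ a.e. We have $u\neq0$, since $u^+=e_0$. By Fatou's lemma $\Ga(u)=0$, and also $p(u)=0$.

The first equality gives $\fj(x)\cdot\fj(y)=\rho(x)\rho(y)$ a.e. Hence $\fj=\rho\zeta$ for a constant unit vector $\zeta$. But then $\zeta\cdot p(u)\geq\int\jb x^{-3}\rho>0$, a contradiction.
\end{proof}

Set $b=1+1/c_0$. From now on $m_0,m_1,r_0,k_0$ are the constants of Lemma \ref{centres} for this $\ga$ and this $b$.

We next choose the region in which the position $\xi$ will vary. Let $\Lambda$ be an open ball centred at $x_0$ whose closure contains no other critical point of $V$. We use the construction of Gromoll and Meyer \cite{GM}; see also \cite[Section I.5]{Chang}.

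\begin{Lem}[\cite{GM}]\label{block}
There are $\eta_0>0$ and $G\in C^2(\Lambda)$ such that
\[
W=\{x\in\Lambda:\ |V(x)-V(x_0)|\leq\eta_0,\ G(x)\leq0\}
\]
is a compact neighbourhood of $x_0$, $\nabla G\cdot\nabla V>0$ on $W\cap\{G=0\}$, and
\[
H_*\big(W,\,W\cap\{V=V(x_0)-\eta_0\}\big)\cong C_*(V,x_0).
\]
\end{Lem}

Let $W'=W\cap\{V<V(x_0)-\eta_0/2\}$, which is open in $W$. The negative gradient flow of $V$ gives a deformation retraction of $W'$ onto $W\cap\{V=V(x_0)-\eta_0\}$. So $(V_1)$ implies
\begin{equation}\label{hom}
H_*(W,W')\neq0 .
\end{equation}
By compactness there is $\sigma>0$ such that, for every vector $z$ with $|z|\leq\sigma$,
\begin{equation}\label{trans}
\begin{aligned}
(\nabla V+z)\cdot\nabla G&>0\quad\text{on }W\cap\{G=0\},\\
(\nabla V+z)\cdot\nabla V&>0\quad\text{on }W\cap\{|V-V(x_0)|\geq\eta_0/2\}.
\end{aligned}
\end{equation}

We now define the penalization. Put
\[
L=\vr^{-1/4},\qquad\chi(x)=\frac{|x|^2}{L^2+|x|^2}.
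\]
Distinguishing $|x|\leq L$ from $|x|\geq L$, we find a constant $C_1>0$, depending only on $V$, such that
\begin{equation}\label{C1}
|V(\xi+\vr x)-V(\xi)|+|\nabla V(\xi+\vr x)-\nabla V(\xi)|\leq C_1\big(\vr L+\chi(x)\big).
\end{equation}
Make the following choices, none of which depends on $\vr$ or $R$.
\begin{itemize}
\item A number $\nu_2\in(0,1)$ with $2C_1\nu_2\leq\sigma$ and $\nu_2<m_0/(2m_1)$.
\item A number $\nu_1\in(0,\nu_2)$ and a smooth $\vartheta:[0,1]\to[0,1]$ with $\vartheta=1$ on $[0,\nu_1]$, $\vartheta=0$ on $[\nu_2,1]$ and $\nu|\vartheta'(\nu)|\leq\ga/(4C_1)$. This is possible if $\nu_1$ is small.
\item With $\nu_0=\nu_1/2$, a smooth $f:[0,1]\to\R$ with $f=0$ on $[0,\nu_0]$, $0<f'\leq\ga$ on $(\nu_0,1]$ and $f'=\ga$ on $[\nu_1,1]$.
\end{itemize}
We always take $\vr$ so small that $\vr L\leq\nu_1$ and $L\geq r_0$.

For $u\neq0$ set
\[
\nu=\nu(u)=\frac1{|u|_2^2}\int\chi\rho,\qquad\kappa=\kappa(u,\xi)=\frac1{|u|_2^2}\int\big(V(\xi+\vr x)-V(\xi)\big)\rho .
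\]
The number $\nu$ measures the fraction of the charge that is far from the origin. For $R<\infty$ define $\cI=\cI_{\vr,R}$ on $E\times\R^3$ by $\cI(0,\xi)=0$ and
\[
\cI(u,\xi)=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)+\frac12|u|_2^2\Big(V(\xi)-\om+f(\nu)+\vartheta(\nu)\kappa\Big)-\frac14\cN_R(u).
\]
This functional is continuous, and it is $C^2$ where $u\neq0$. Its second term is homogeneous of degree $2$ in $u$. The $u$-derivative of that term in the direction $v$ is $\Re(Uu,v)_2$, where
\begin{equation}\label{U}
\begin{gathered}
U=U_{u,\xi}(x)=(1-\vartheta(\nu))V(\xi)+\vartheta(\nu)V(\xi+\vr x)-\om+f(\nu)+\lambda\big(\chi(x)-\nu\big),\\
\lambda=f'(\nu)+\vartheta'(\nu)\kappa .
\end{gathered}
\end{equation}
In particular the second term equals $\frac12\int U\rho$, and
\begin{equation}\label{energy}
\cI(u,\xi)-\tfrac12\pa_u\cI(u,\xi)u=\tfrac14\cN_R(u).
\end{equation}

\begin{Lem}\label{props}
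For all $u\neq0$ and $\xi\in\R^3$:
\begin{itemize}
\item[(a)] $|U_{u,\xi}|\leq a-2\ga$, and $\lambda\geq\ga/2$ if $\nu\geq\nu_1$;
\item[(b)] $\nabla_\xi\cI(u,\xi)=\frac12|u|_2^2\,(\nabla V(\xi)+z)$ with $|z|\leq\sigma$;
\item[(c)] if $\nu\leq\nu_1$, then
\[
U=V(\xi+\vr x)-\om+f(\nu)+f'(\nu)(\chi-\nu),\qquad\nabla_\xi\cI=\frac12\int\nabla V(\xi+\vr x)\rho .
\]
\end{itemize}
\end{Lem}

\begin{proof}
Where $\vartheta'\neq0$ we have $\vr L\leq\nu_1\leq\nu$. So \eqref{C1} gives $|\vartheta'\kappa|\leq2C_1\nu|\vartheta'|\leq\ga/2$. Thus $0\leq\lambda\leq3\ga/2$, and $\lambda\geq\ga/2$ for $\nu\geq\nu_1$. As $0\leq f\leq\ga$, (a) follows.

In (b) we have
\[
z=\frac{\vartheta(\nu)}{|u|_2^2}\int\big(\nabla V(\xi+\vr x)-\nabla V(\xi)\big)\rho .
\]
This vanishes for $\nu\geq\nu_2$, and otherwise $|z|\leq2C_1\nu_2\leq\sigma$. Part (c) is immediate.
\end{proof}

\begin{Lem}\label{geometry}
There are $r,\tau>0$ and $T_0>r$ such that the following hold for all $R\geq R_0$ and $\xi\in\R^3$.
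\begin{itemize}
\item[$1)$] $\cI(u,\xi)\geq\tau$ if $u\in E^+$ and $\|u\|=r$.
\item[$2)$] On the set
\[
M=\{se_0+v:\ 0\leq s\leq T_0,\ v\in E^-,\ \|v\|^2\leq aT_0^2/\ga\}
\]
we have $\cI(\cdot,\xi)\leq b-1$. On its boundary $\pa M$ in $\R e_0\oplus E^-$ we have $\cI(\cdot,\xi)\leq0$.
\end{itemize}
\end{Lem}

\begin{proof}
By Lemma \ref{props}(a), $\cI\geq\frac\ga a\|u\|^2-C\|u\|^4$ on $E^+$. This gives 1). The same lemma gives
\[
\cI(se_0+v,\xi)\leq s^2-\frac\ga a\|v\|^2-\frac14\cN_R(se_0+v).
\]
If $\|v\|^2\geq as^2/\ga$, the right side is nonpositive. Otherwise Lemma \ref{positive} bounds it by $s^2-c_0s^4/4$. This quantity is at most $1/c_0$, and it is nonpositive for $s\geq2c_0^{-1/2}$. Take $T_0=r+2c_0^{-1/2}$.
\end{proof}

\section{Proof of the main result}

We first find a critical point of $\cI_{\vr,R}$. We then localize it, let $R\to\infty$ and remove the penalization. Finally we read off the asymptotics. In this section $C$ and $c$ may depend on $V$ and on the choices made above, but not on $\vr$ or $R$. Constants $C_R$ may depend on $R$.

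\subsection*{Part 1. Existence}

Choose increasing finite dimensional real subspaces $F_n^\pm\subset E^\pm$, with dense union in $E^\pm$ and with $e_0\in F_1^+$. Put $F_n=F_n^+\oplus F_n^-$. Let $\nabla_n\cI$ be the gradient of the restriction of $\cI$ to $F_n\times\R^3$.

\begin{Lem}\label{cerami}
Let $R_0\leq R<\infty$. For each $n$ there is $(u_n,\xi_n)\in F_n\times W$ with
\[
\tau/4\leq\cI(u_n,\xi_n)\leq b,\qquad(1+\|u_n\|)\,\|\nabla_n\cI(u_n,\xi_n)\|<1/n .
\]
\end{Lem}

\begin{proof}
Suppose not. Take smooth functions $\zeta_1,\zeta_2:\R\to[0,1]$ as follows. The function $\zeta_1$ equals $1$ on $[\tau/2,b-1]$ and is supported in $(\tau/4,b)$. The function $\zeta_2$ equals $1$ on $[-\eta_0/2,\infty)$ and is supported in $(-\eta_0,\infty)$. The vector field
\[
X(u,\xi)=-\zeta_1\big(\cI(u,\xi)\big)\,\zeta_2\big(V(\xi)-V(x_0)\big)\,(1+\|u\|)\frac{\nabla_n\cI}{\|\nabla_n\cI\|},
\]
taken to be $0$ where a cutoff vanishes, is locally Lipschitz near $F_n\times W$. It has at most linear growth.

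Where $X\neq0$, Lemma \ref{props}(b) and \eqref{trans} show two things. The function $G(\xi)$ strictly decreases along $X$ on $\{G=0\}$. The function $V(\xi)$ strictly decreases along $X$ on $\{|V-V(x_0)|\geq\eta_0/2\}$. Also $X=0$ near $\{V=V(x_0)-\eta_0\}$. Hence the flow $\phi_t$ of $X$ exists for all $t\geq0$ on $F_n\times W$. It preserves both $F_n\times W$ and $F_n\times W'$.

Let $M_n=M\cap F_n$. By Lemma \ref{geometry}, the flow fixes $\pa M_n\times W$ pointwise. On an orbit starting in $M_n\times W$ we have $\frac d{dt}\cI\leq-1/n$ as long as $\cI\geq\tau/2$ and $\xi\notin W'$. Thus, for $t_*=nb$,
\begin{equation}\label{end}
\phi_{t_*}(M_n\times W)\subset\{\cI<\tau\}\cup(F_n\times W').
\end{equation}

Define $\Theta:F_n\to F_n^-\times\R\cong\R^N$ by $\Theta(u)=(u^-,\|u^+\|-r)$. By Lemma \ref{geometry}, $\Theta(u)\neq0$ whenever $\cI(u,\xi)<\tau$. Therefore $(\Theta\times\mathrm{id})\circ\phi_t$, $0\leq t\leq t_*$, is a homotopy of maps of pairs
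\[
(M_n,\pa M_n)\times(W,W')\longrightarrow(\R^N,\R^N\setminus\{0\})\times(W,W').
\]
By \eqref{end}, the map at $t=t_*$ takes values in the subspace of the target pair. So it induces zero in homology.

On the other hand, $\Theta$ maps $M_n$ homeomorphically onto a neighbourhood of $0$. Hence $\Theta_*[M_n]$ generates $H_N(\R^N,\R^N\setminus\{0\})$. Take a nonzero homogeneous class $\mathfrak z\in H_*(W,W')$, which exists by \eqref{hom}. The map at $t=0$ sends $[M_n]\times\mathfrak z$ to $\Theta_*[M_n]\times\mathfrak z$. This class is nonzero by the K\"unneth formula, which applies because $\R^N\setminus\{0\}$ is open in $\R^N$ and $W'$ is open in $W$. We have reached a contradiction.
\end{proof}

\begin{Lem}\label{critical}
For all large finite $R$, the functional $\cI$ has a critical point $(u,\xi)\in(E\setminus\{0\})\times W$ such that \eqref{H} holds with $U=U_{u,\xi}$.
\end{Lem}

\begin{proof}
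Take $(u_n,\xi_n)$ from Lemma \ref{cerami}. We have
\begin{equation}\label{der}
\begin{aligned}
\pa_u\cI(u,\xi)v={}&\Re\big((H_0+U_{u,\xi})u,v\big)_2-\Re\big(K_R(A^0-(1-\de)\al\cdot\fa)u,v\big)_2\\
&-\Re\big((\al\cdot\nabla^2\jb x\,p(u))u,v\big)_2 .
\end{aligned}
\end{equation}
By \eqref{energy}, $\cN_R(u_n)\leq4b+o(1)$. So $|p(u_n)|\leq C$, and $D_R(u_n)\leq C_R$ by \eqref{basic}. Since $K_R$ has compact support, it follows that $|K_Ru_n|_2\leq C_R$ and $|A^0|_6\leq C_R$.

Take $v=u_n^+-u_n^-\in F_n$ in \eqref{der}. We use \eqref{gap}, the bound
\[
|K_Ru_n|_{12/5}\leq|K_Ru_n|_2^{1/2}|u_n|_3^{1/2},
\]
and $\jb x^{-1}\leq K_R+1/R$. The result is
\[
\frac{2\ga}a\|u_n\|^2\leq o(1)+C_R\big(\|u_n\|^{3/2}+\|u_n\|\big)+\frac CR\|u_n\|^2 .
\]
So $\{u_n\}$ is bounded if $R$ is large.

Pass to a subsequence along which $u_n\rightharpoonup u$, $\xi_n\to\xi$, and the numbers $\nu(u_n)$ and $\kappa(u_n,\xi_n)$ converge. Then $U_n=U_{u_n,\xi_n}$ converges uniformly. Let $\Pi_n$ be the orthogonal projection onto $F_n$, and put $z_n=u_n-\Pi_nu\rightharpoonup0$. Take $v=z_n^+-z_n^-$ in \eqref{der}. The last two terms tend to $0$ by local compactness, since $K_R$ has compact support and $\nabla^2\jb x$ vanishes at infinity. As $\Pi_nu\to u$ strongly, \eqref{gap} yields
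\[
o(1)=\Re\big((H_0+U_n)z_n,\,z_n^+-z_n^-\big)_2\geq\frac{2\ga}a\|z_n\|^2 .
\]
Thus $u_n\to u$ in $E$. The limit $(u,\xi)$ is a critical point with $\tau/4\leq\cI(u,\xi)\leq b$. In particular $u\neq0$.

By \eqref{der}, $u$ solves an equation of the type considered in Lemma \ref{identities}. Applying \eqref{cons} with $h=\theta_k$ gives $p(u)=0$. Hence $u$ solves \eqref{gen}, and $\Ga_R(u)=4\cI(u,\xi)\leq4b$ by \eqref{energy}.
\end{proof}

\subsection*{Part 2. Concentration}

Let $u$ satisfy \eqref{H}, with $R\leq\infty$. Label its centres so that $d:=|x_1|=\max_i|x_i|$. For small $\vr$ we have
\begin{equation}\label{dist}
\nu(u)\leq\nu_2\ \Longrightarrow\ d\leq2L,\qquad\qquad\nu(u)\geq\nu_0\ \Longrightarrow\ d\geq cL .
\end{equation}
Indeed, if $d>2L$, then $\chi\geq1/2$ on $B_{r_0}(x_1)$, so $\nu\geq m_0/(2m_1)>\nu_2$. The second implication holds because Lemma \ref{centres} gives $\nu\leq C(1+d^2)/L^2$.

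Suppose that $d\geq cL$, and put $e=x_1/d$. From $\pa_e\chi=2L^2(x\cdot e)(L^2+|x|^2)^{-2}$ we get
\begin{equation}\label{chi}
\pa_e\chi\geq0\ \text{ on }\{x\cdot e\geq0\},\qquad\pa_e\chi\geq cL^2d^{-3}\ \text{ on }B_{r_0}(x_1).
\end{equation}

\begin{Lem}\label{localize}
If $\vr$ is small, independently of $R$, then the critical point of Lemma \ref{critical} satisfies $\nu(u)<\nu_1$.
\end{Lem}

\begin{proof}
Assume $\nu\geq\nu_1$. Then $d\geq cL$ and $\lambda\geq\ga/2$. By \eqref{U},
\[
\nabla U=\lambda\nabla\chi+\vr\,\vartheta(\nu)\nabla V(\xi+\vr x).
\]
The numbers $x_i\cdot e$ cut $[0,d]$ into at most $k_0$ intervals. Apply Lemma \ref{force}(b) with $t$ the midpoint of a longest one. Then $\va=1$ on $B_{r_0}(x_1)$. Dropping the double integral and using \eqref{chi}, we obtain
\[
cL^2d^{-3}\leq Ce^{-cd}+C\vr\,\vartheta(\nu).
\]
If $\vartheta(\nu)=0$, this is impossible for large $L$, because $d\geq cL$. If $\vartheta(\nu)>0$, then $\nu<\nu_2$, so $d\leq2L$ by \eqref{dist}. The inequality then gives $cL^{-1}\leq Ce^{-cL}+CL^{-4}$, which is also impossible for large $L$.
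\end{proof}

\begin{Lem}\label{exact}
For all small $\vr$ there are $\xi\in W$ and a nontrivial solution $u$ of \eqref{scaled} with $\Ga(u)\leq4b$. Its centres lie in $\overline{B_{2L}}$, at mutual distances at most $C$, and
\begin{equation}\label{balance}
\int\nabla V(\xi+\vr x)\,\rho\,dx=0 .
\end{equation}
\end{Lem}

\begin{proof}
Fix $\vr$, and let $(u_R,\xi_R)$ be the critical points of Lemma \ref{critical}. By Lemma \ref{localize} and \eqref{dist}, their centres lie in $\overline{B_{2L}}$. By Lemmas \ref{apriori} and \ref{centres}, there is a sequence $R\to\infty$ along which $\xi_R\to\xi\in W$ and $u_R\to u\neq0$ in $L^s$ for $2\leq s\leq\infty$. The potentials then converge uniformly.

Using Lemma \ref{props}(c), we may pass to the limit in the equation and in $\nabla_\xi\cI=0$. We find that $\nu=\nu(u)\leq\nu_1$, that \eqref{balance} holds, and that $u$ satisfies \eqref{H} with $R=\infty$ and
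\[
U=V(\xi+\vr x)-\om+f(\nu)+f'(\nu)(\chi-\nu).
\]
By \eqref{dist}, the centres of $u$ lie in $\overline{B_{2L}}$. Apply Lemma \ref{cluster} with $U_1=f'(\nu)\chi$ and $\eta=\vr|\nabla V|_\infty$. Since $\eta\Delta^2\leq C\vr L^2=C\vr^{1/2}$, the second alternative is excluded for small $\vr$. Thus $\Delta\leq C$.

It remains to remove the penalization. Lemma \ref{force}(a) and \eqref{balance} give
\[
f'(\nu)\int\rho\,\nabla\chi=0 .
\]
Suppose that $\nu>\nu_0$. Then $f'(\nu)>0$ and $cL\leq d\leq2L$. All centres are within distance $C$ of $x_1$, so $\int_{\{x\cdot e<0\}}\rho\leq Ce^{-cL}$. By \eqref{chi},
\[
\int\rho\,\pa_e\chi\geq cL^{-1}-Ce^{-cL}>0,
\]
a contradiction. Hence $\nu\leq\nu_0$. So $f(\nu)=f'(\nu)=0$, and $u$ solves \eqref{scaled}.
\end{proof}

\subsection*{Part 3. Exponential decay}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_\vr,\xi_\vr)$ be given by Lemma \ref{exact}, and let $x_\vr$ be a maximum point of $|u_\vr|$. By Lemma \ref{centres}, $|u_\vr|_\infty\geq c$, and $x_\vr$ is within a bounded distance of the centres. So $|x_\vr|\leq3L$, and $v_\vr=u_\vr(\cdot+x_\vr)$ satisfies
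\begin{equation}\label{decay}
|v_\vr(0)|\geq c,\qquad|v_\vr(x)|\leq Ce^{-c|x|}.
\end{equation}
Put $y_\vr=\xi_\vr+\vr x_\vr$ and $w_\vr(y)=(q\vr)^{-1}v_\vr((y-y_\vr)/\vr)$. Then $w_\vr$ solves \eqref{S}, and \eqref{decay} gives $(iii)$. The function $V$ and the potentials are bounded and Lipschitz. So Lemma \ref{apriori} and the equation give $w_\vr\in W^{2,s}$ for $2\leq s<\infty$.

By \eqref{balance} and \eqref{decay},
\[
m_0|\nabla V(y_\vr)|\leq\int\big|\nabla V(y_\vr)-\nabla V(y_\vr+\vr x)\big|\,|v_\vr|^2\leq C\vr .
\]
Moreover $\operatorname{dist}(y_\vr,W)\leq3\vr L\to0$, and $x_0$ is the only critical point of $V$ in $W$. Hence $y_\vr\to x_0$, which proves $(i)$.

By \eqref{decay} and Lemma \ref{apriori}, every sequence $\vr\to0$ has a subsequence along which $v_\vr\to v\neq0$ in $L^s$, $2\leq s\leq\infty$. The potentials converge uniformly, and $V(y_\vr+\vr x)v_\vr\to V(x_0)v$ in $L^s$. By the equation, $H_0v_\vr$ converges in $L^s$. So $v_\vr\to v$ in $W^{1,s}$ for $2\leq s<\infty$, and $v$ solves \eqref{limit} with $\mu=\om-V(x_0)$. This is $(ii)$.
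\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}$(ii)$]
Let $|\mu|<a$. Apply Theorem \ref{main} with $\om=\mu$, $x_0=0$ and
\[
V(x)=\frac{a-|\mu|}2\,\frac{|x|^2}{1+|x|^2}.
\]
This shows that \eqref{limit} has a nontrivial solution, as is also known from \cite{Abenda}. Take a sequence of nontrivial solutions that minimizes the energy, translated so that $|u|$ is maximal at the origin. By part $(i)$, a subsequence converges to a nontrivial solution of least energy. Its energy is positive by \eqref{key}.
\end{proof}

\end{document}
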